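\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Twisted Alexander Modules and Towers of Regular Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent Let $Y$ be any regular cover of a compact $3$-manifold, or the top of any finite tower of regular covers. We prove that four conditions coincide: (1) $Y$ has uncountably many finite covers; (2) some finite-image representation of the $3$-manifold group gives a twisted Alexander module of infinite rank; (3) no finitely generated subgroup of $\pi_1Y$ maps onto all of its finite quotients; (4) $\pi_1Y$ is not finitely generated. The infinite cyclic case is due to Silver--Williams and Friedl--Vidussi. We also show that a nonsplit link has a vanishing multivariable twisted Alexander polynomial, for some finite-image representation, iff the commutator subgroup of its group is not locally free.
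\end{abstract}

\noindent {\it Keywords:} Knot, $3$-manifold group, regular cover, twisted Alexander polynomial\footnote{Mathematics Subject Classification: Primary 57M10; secondary 57K14, 20E26.}

\section{Introduction}

A fibered knot can be recognized from one covering space: by theorems of Neuwirth and Stallings, a knot is fibered exactly when its infinite cyclic cover has finitely generated fundamental group. It is natural to ask whether finite quotients can detect this.

D. Silver and S. Williams \cite{sw} proved that the infinite cyclic cover of a knot has uncountably many finite covers iff a twisted Alexander polynomial of some finite-image representation vanishes, iff the knot group satisfies a weak separability condition. They conjectured that this happens for every nonfibered knot. S. Friedl and S. Vidussi \cite{fv} proved the conjecture using work of D. Wise. Their theorem applies to all infinite cyclic covers of compact orientable $3$-manifolds with empty or toroidal boundary. With J. DeBlois \cite{dfv} they deduced that the rank gradient of cyclic covers detects fibering.

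These results concern the deck group $\Z$, and their proofs start from a compact surface that separates the two ends of the cover. A general regular cover has no such surface. Our main result, Theorem \ref{main}, says that the conditions in the abstract are nevertheless equivalent for every deck group and every compact $3$-manifold. It also applies to the irregular covers that arise by composing regular ones. In particular, a subnormal subgroup of a finitely generated $3$-manifold group is finitely generated iff its profinite completion is topologically finitely generated. We have not been able to decide whether the theorem holds for arbitrary covers.

The substitute for the surface is Theorem \ref{gap}: unless the deck group is virtually cyclic, a regular cover of a compact orientable $3$-manifold has first Betti number $0$, $1$ or $\infty$. For such deck groups it also yields a degree bound in (1) that depends only on the base manifold.

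Section 2 fixes notation and lists the results that we quote. Section 3 treats Betti numbers, and Section 4 contains the main theorem. In Section 5 we determine when a multivariable twisted polynomial vanishes. An example shows that failure to fiber is no longer sufficient there.

\section{Covers, twisted homology and separability}

Throughout, $X$ is a compact connected $3$-manifold, possibly with boundary, and $\pi=\pi_1X$. We write $Y$ for the connected cover that corresponds to a subgroup $K\subset\pi$. It is a composition of finitely many regular covers iff $K$ is {\it subnormal}, meaning that there is a chain
$$K=G_0\lhd G_1\lhd\cdots\lhd G_m=\pi.$$
When $K$ is normal, $\G=\pi/K$ is the deck group. Finite groups count as virtually cyclic. Whenever a finite-index subgroup $\pi_0\subset\pi$ has been chosen, $K_0$ means $K\cap\pi_0$, and likewise $L_0=L\cap\pi_0$ for a subgroup $L$.

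As in \cite{sw}, finite-image representations are taken to be permutation representations $\gamma:\pi\to S_n$. Such a representation determines an $n$-fold cover of $X$, which pulls back to a possibly disconnected cover $Y_\gamma\to Y$. We call
$$A_\gamma=H_1(Y_\gamma;\Z)$$
the {\it twisted Alexander module}. Its {\it rank} is $\dim_\Q A_\gamma\otimes\Q$. If $\gamma$ is the action on the cosets of $\pi_0$, then one component of $Y_\gamma$ has fundamental group $K_0$.

If $K$ is normal and $\G\cong\Z^d$, then $A_\gamma$ is a finitely generated module over the Laurent polynomial ring $\Z\G$. Its order is the {\it twisted Alexander polynomial} $\D_\gamma$, which vanishes iff $A_\gamma$ is not a torsion $\Z\G$-module. For $d=1$ this says exactly that $A_\gamma$ has infinite rank.

A subgroup is {\it separable} if it is an intersection of finite-index subgroups. Besides geometrization and classical $3$-manifold topology, we use the following results.

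\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] {\rm \cite{scott}} A finitely generated subgroup of $\pi$ is the group of a compact $3$-manifold. In particular, it is finitely presented.
\item[(b)] {\rm \cite{pwsep}} The group of a connected, properly embedded, $\pi_1$-injective surface in $X$ is separable in $\pi$.
\item[(c)] {\rm \cite{agol,wise,pwgraph,pwmixed}} If $X$ is orientable and irreducible and is not a closed graph manifold, then a finite-index subgroup of $\pi$ embeds in a finitely generated right-angled Artin group. (Seifert and Sol manifolds count as graph manifolds.)
\item[(d)] {\rm \cite{am}} A subgroup of a finitely generated right-angled Artin group either is free abelian of finite rank or maps onto a free group of rank $2$.
\item[(e)] {\rm \cite{af}} For all but finitely many primes $p$, some finite-index subgroup of $\pi$ is residually a finite $p$-group.
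\end{enumerate}
\end{theorem}

\section{Duality and Betti numbers}

J. Milnor \cite{milnor} showed that an infinite cyclic cover with finite-dimensional homology satisfies Poincar\'e duality in one dimension lower. J. Hillman \cite{hillman} studies finiteness and duality for other deck groups. The next lemma is a chain-level form of the standard untwisting argument used in such work. Let $\F$ be a field. Unlabeled tensor products and duals are over $\F$.

\begin{lemma}\label{kunneth} Let $\G$ be a group, $R=\F\G$ and $E^p=H^p(\G;R)$. Let $C$ be a finite chain complex of finitely generated free $R$-modules whose homology is finite-dimensional over $\F$. Then, as vector spaces,
$$H^n(\Hom_R(C,R))\cong\bigoplus_{p+q=n}E^p\otimes H_q(C)^*.$$
\end{lemma}

\begin{proof} Let $P\to\F$ be a free $R$-resolution. With the diagonal action, $P\otimes C\to C$ is a quasi-isomorphism of bounded-below free complexes, and so it is a chain homotopy equivalence. The left side is therefore the cohomology of $\Hom_R(P,\Hom_\F(C,R))$. This depends only on the quasi-isomorphism type of $\Hom_\F(C,R)$.

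The natural map $C^*\otimes R\to\Hom_\F(C,R)$ is equivariant for the diagonal actions. On cohomology it induces $H_q(C)^*\otimes R\to\Hom_\F(H_q(C),R)$, which is bijective because $H_q(C)$ is finite-dimensional.

The rule $f\otimes g\mapsto g^{-1}f\otimes g$, for $g\in\G$, commutes with the differentials. It converts the diagonal action on $C^*\otimes R$ into the action on the factor $R$ alone. After this change we may replace the complex of vector spaces $C^*$ by its cohomology, with zero differential. The formula follows. \end{proof}

A homomorphism $\e:\pi\to\{\pm1\}$ defines a self-dual local system $\F^\e$ of rank one on $X$ and on its covers. The following theorem is modeled on F.T. Farrell's result \cite{farrell} that $H^2(\G;\F_2\G)$ has dimension $0$, $1$ or $\infty$ when $\G$ is finitely presented and is not a torsion group. We need neither hypothesis.

\begin{theorem}\label{gap} Let $X$ be orientable, and let $Y$ be a regular cover whose deck group $\G$ is not virtually cyclic. Put
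$$a=\dim H_0(Y;\F^\e),\qquad b=\dim H_1(Y;\F^\e).$$
Then $b\le a$ or $b=\infty$. In particular, $\dim H_1(Y;\F)$ is $0$, $1$ or $\infty$.
\end{theorem}

\begin{proof} Suppose that $a<b<\infty$. Write $V=\F^\e$. If $a=1$, then $V$ is trivial on $Y$, and we may take $\e=1$. Capping off with balls, we may assume that $\partial X$ contains no spheres. Triangulate $X$ and lift the triangulation. The group $\G$, and hence $Y$, has either one end or infinitely many.

Choose a finite connected subcomplex $D\subset Y$ whose translates cover $Y$. Take it so large that $H_i(D;V)\to H_i(Y;V)$ is bijective for $i=0$ and surjective for $i=1$. Every translate has the same property. If $B$ is a finite subcomplex, then each unbounded component $\Omega$ of $Y\setminus B$ contains a translate of $D$. Hence
\begin{equation}\label{inj}
H^1(Y;V)\to H^1(\Omega;V)\ \hbox{ is injective,}
\end{equation}
and $H^0(\Omega;V)=0$ if $a=0$. By (\ref{inj}), the last map of the exact sequence
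$$H^0(Y;V)\to\varinjlim_B H^0(Y\setminus B;V)\xrightarrow{\ \delta\ }H^1_c(Y;V)\to H^1(Y;V)$$
is zero. Let $J\subset H^1_c(Y;\F)$ be the image of $\delta$ for constant coefficients. Its dimension is one less than the number of ends. We have shown that
\begin{equation}\label{h1c}
H^1_c(Y;V)=0\ \hbox{ if } a=0,\qquad H^1_c(Y;V)=J\ \hbox{ if } a=1.
\end{equation}

Let $r_i:H^i_c(Y;V)\to H^i_c(\partial Y;V)$ denote restriction. Poincar\'e duality gives $H^2_c(Y,\partial Y;V)\cong H_1(Y;V)$. The exact sequence of the pair then shows that
\begin{equation}\label{fin}
{\rm coker}\,r_1\ \hbox{ and }\ \ker r_2\ \hbox{ are finite-dimensional.}
\end{equation}

\smallskip\noindent{\it One end.} Here $J=0$, so $H_2(Y,\partial Y;V)\cong H^1_c(Y;V)=0$ by (\ref{h1c}). By (\ref{fin}), $H^1_c(\partial Y;V)$ is finite-dimensional. A component $Z$ of $\partial Y$ with $H_2(Z;V)\ne0$ would be a closed surface of positive genus on which $V$ is trivial. Each of its infinitely many translates would contribute to $H^1_c(\partial Y;V)$, which is impossible. Hence $H_2(\partial Y;V)=0$, and so $H_2(Y;V)=0$. Also $H_3(Y;V)=0$, as $Y$ is not compact.

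Apply Lemma \ref{kunneth} to $C=C_*(Y;V)$. Since $\Hom_R(C,R)$ is the complex of finitely supported cochains, we obtain
$$H^n_c(Y;V)\cong (E^n)^{\oplus a}\oplus(E^{n-1})^{\oplus b}.$$
Now $E^0=E^1=0$ because $\G$ has one end, and $E^3=0$ because $H^4_c(Y;V)=0$. Moreover,
$$\dim H^3_c(Y;V)=\dim H_0(Y,\partial Y;V)\le a<b$$
forces $E^2=0$. Thus the finite free complex $\Hom_R(C,R)$ is exact, and hence contractible. So is its dual $C$, which contradicts $b>0$.

\smallskip\noindent{\it Infinitely many ends.} Now $J$ is infinite-dimensional. We claim that the cup product
$$\mu:J\otimes H^1(Y;V)\to H^2_c(Y;V)$$
is injective. Let $\alpha_1,\ldots,\alpha_b$ be a basis of $H^1(Y;V)$, and suppose that $\sum\delta u_j\cup\alpha_j=0$ with $u_j\in H^0(Y\setminus B;\F)$. After enlarging $B$, the class $\sum u_j\alpha_j\in H^1(Y\setminus B;V)$ has zero coboundary in $H^2(Y,Y\setminus B;V)$. It is therefore the restriction of a class $\sum c_j\alpha_j$ with $c_j\in\F$. By (\ref{inj}), $u_j=c_j$ on every unbounded component of $Y\setminus B$. Hence each $\delta u_j$ vanishes in $J$, proving the claim.

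Let $s:J\to H^1_c(\partial Y;\F)$ be restriction, and consider the cup product
$$\nu:H^1_c(\partial Y;\F)\otimes H^1(Y;V)\to H^2_c(\partial Y;V).$$
By the claim and (\ref{fin}), the map $\nu\circ(s\otimes1)=r_2\circ\mu$ has finite-dimensional kernel. The map $\nu$ is a direct sum of maps $\nu_Z$, one for each component $Z$ of $\partial Y$, and each $\nu_Z$ has rank at most one.

If $a=0$, then $H^1_c(\partial Y;V)$ is finite-dimensional by (\ref{h1c}) and (\ref{fin}). So $H^1(Z;V)\cong H^1_c(Z;V)^*$ vanishes for all but finitely many $Z$, and $\nu$ has finite rank. This is impossible, since $J\otimes H^1(Y;V)$ is infinite-dimensional.

If $a=1$, then $s=r_1$. Its kernel is finite-dimensional, because that of $\nu\circ(s\otimes1)$ is. Thus $H^1_c(\partial Y;\F)$ is infinite-dimensional. The image of $s\otimes1$ has finite codimension by (\ref{fin}), and it follows that $\ker\nu$ is finite-dimensional. But $b\ge2$ implies $\dim\ker\nu_Z\ge\dim H^1_c(Z;\F)$ for every $Z$. Summing over $Z$ gives a contradiction. \end{proof}

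\begin{remark} The covers ${\mathbb R}^3$ and $S^1\times{\mathbb R}^2$ of the $3$-torus realize the values $0$ and $1$. Infinite cyclic covers of surface bundles show that the hypothesis on $\G$ is needed. \end{remark}

\section{Finite covers and twisted modules}

We first construct free quotients of finite-index subgroups. The idea of obtaining them from a separable amalgamating subgroup goes back to D. Long and G. Niblo \cite{ln} and A. Lubotzky \cite{lub}. Separability was applied to twisted polynomials in \cite{fvJAMS}.

Groups act on trees without inversions. We recall some standard facts \cite{bass}. An element either fixes a vertex or is {\it hyperbolic}, translating along a unique axis. A group without hyperbolic elements fixes a vertex or exactly one end. A group with hyperbolic elements fixes at most two ends, and the union of its axes is its unique minimal invariant subtree. A group $N$ acting on a tree $T$ has a natural epimorphism onto the free group $\pi_1(N\bs T)$.

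\begin{lemma}\label{axes} Let $G$ act on a tree $T$ with separable edge stabilizers, and let $g_1,g_2\in G$ be hyperbolic with distinct axes. For every sufficiently small finite-index normal subgroup $N$ of $G$, the epimorphism $f:N\to\pi_1(N\bs T)$ sends suitable powers of $g_1$ and $g_2$ to noncommuting elements. \end{lemma}

\begin{proof} A {\it turn} is a pair of distinct oriented edges $e,e'$ with the same initial vertex. If $e'=ge$, then $g$ is not in the stabilizer $G_e$, and so $g\notin NG_e$ for all sufficiently small $N$. Thus any given turn has two distinct images in $N\bs T$ once $N$ is small. By normality, so do all of its translates.

Let $T'$ be the smallest subtree containing both axes. All but finitely many of its turns lie in an axis, so its turns fall into finitely many $G$-orbits. For small $N$, then, $T'\to N\bs T$ is locally injective. The quotient map lifts to an $f$-equivariant map from $T$ to the universal cover of $N\bs T$, and this lift embeds $T'$. If $m=[G:N]$, it follows that $f(g_1^m)$ and $f(g_2^m)$ are hyperbolic with distinct axes. They do not commute. \end{proof}

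\begin{definition} A {\it splitting surface} in $X$ is a connected, two-sided, properly embedded, $\pi_1$-injective surface $W$ such that $\pi$ fixes no vertex of the dual Bass--Serre tree $T$. Spheres and disks are allowed. We write $U=\pi_1W$. \end{definition}

There is one orbit of edges in $T$, and the edge stabilizers are the conjugates of $U$. They are separable by Theorem \ref{known}(b). If $T$ is a line, then $U$ is the kernel of the action, and $\pi/U$ is infinite cyclic or infinite dihedral.

\begin{lemma}\label{full} Let $W$ be a splitting surface whose tree $T$ is not a line. A subnormal subgroup of $\pi$ either acts trivially on $T$ or contains two hyperbolic elements with distinct axes. \end{lemma}

\begin{proof} Call a subgroup {\it full} if it preserves no proper subtree and fixes no end. The axes of a full subgroup cover $T$, so there are at least two of them.

The group $\pi$ preserves no proper subtree, since it is transitive on edges and fixes no vertex. Suppose that it fixes an end. Then each edge stabilizer lies in the stabilizer of the next edge toward that end. The two subgroups are conjugate, so they have equal images in every finite quotient, and by separability they are equal. Consequently all edge stabilizers coincide. A vertex stabilizer fixes the edge leading toward the end, and hence it fixes every edge. As there is one orbit of edges, all valences are at most $2$, and $T$ is a line. This contradiction shows that $\pi$ is full.

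Now let $G$ be full, and let $N\lhd G$ act nontrivially. Then $N$ fixes no vertex, since its fixed subtree would be proper and $G$-invariant. The set of ends fixed by $N$ is $G$-invariant and has at most two elements. It is empty, because $G$ preserves no end and no line. Thus $N$ has hyperbolic elements. Its minimal subtree is $G$-invariant, and so it equals $T$. Hence $N$ is full. The lemma follows by descending a subnormal chain. \end{proof}

\begin{prop}\label{surface} Let $L\lhd\pi$ be a subgroup that is not finitely generated, and let $W$ be a splitting surface with $U\subset L$. Then $T$ is not a line. For every sufficiently small finite-index $\pi_0\lhd\pi$, the module $H_1(L_0\bs T)$ is a nonzero submodule of a free $\Z[\pi_0/L_0]$-module, and the free group $\pi_1(L_0\bs T)$ has infinite rank. \end{prop}

\begin{proof} The index of $L$ is infinite. If $T$ were a line, then $L/U$ would be finite and $L$ would be finitely generated. Since $L\ne U$, the group $L$ acts nontrivially. By Lemmas \ref{axes} and \ref{full}, $L_0$ has nontrivial image in $\pi_1(\pi_0\bs T)$ when $\pi_0$ is small. This map factors through $\pi_1(L_0\bs T)$, so $H_1(L_0\bs T)\ne0$.

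All edge stabilizers lie in $L$. Hence the infinite group $\pi_0/L_0$ permutes the edges of $L_0\bs T$ freely, and the $1$-chains form a free module. A nonzero cycle has infinitely many translates with no edges in common, so the rank is infinite. \end{proof}

\begin{prop}\label{free} Let $K$ be a subnormal subgroup of $\pi$ that is not finitely generated. Then some finite-index subgroup $\pi_0$ has a homomorphism $f$ to a free group such that $f(K_0)$ is nonabelian. \end{prop}

\begin{proof} We may pass to finite covers of $X$, intersecting $K$ with their groups. So assume that $X$ is orientable, and cap off any boundary spheres.

If $X$ is reducible, then by the Poincar\'e conjecture it contains a splitting sphere. If $X$ is an irreducible closed graph manifold, then, as $\pi$ is infinite, we may pass to a finite cover that contains an incompressible torus. This is a splitting surface, because $H_1(\partial Q)\to H_1(Q)$ is never injective for a compact orientable $3$-manifold $Q$ bounded by a torus. In both cases $U$ is finitely generated abelian. Thus $K\not\subset U$, and $K$ acts nontrivially on $T$. If $T$ were a line, every subgroup of $\pi$ would be finitely generated. Lemmas \ref{full} and \ref{axes} now give $f$.

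In the remaining cases we may assume, by Theorem \ref{known}(c), that $\pi$ lies in a finitely generated right-angled Artin group $A$. For a set $S$ of standard generators, $A$ retracts onto $A_S=\langle S\rangle$ by killing the other generators. As $A$ is residually finite, $A_S$ is separable. Each generator $v$ is the stable letter of an HNN decomposition of $A$ over the subgroup generated by the neighbors of $v$. Let $T_v$ be its tree.

Applying the retractions shows that an element conjugate into both $A_S$ and $A_{S'}$ is conjugate into $A_{S\cap S'}$. Hence only the identity fixes a vertex in every $T_v$.

If $K$ has two distinct axes in some $T_v$, then Lemma \ref{axes} gives $f$. Otherwise, in each $T_v$ the group $K$ either has no hyperbolic element or preserves a line. Its second derived subgroup then has no hyperbolic element in any $T_v$, and so it is trivial. By Theorem \ref{known}(d), $K$ is finitely generated, contrary to hypothesis. \end{proof}

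\begin{theorem}\label{main} Let $X$ be a compact connected $3$-manifold, and let $Y\to X$ be a connected cover that is a composition of finitely many regular covers. With $K=\pi_1Y$, these conditions are equivalent.
\begin{enumerate}
\item[(1)] $Y$ has uncountably many finite covers;
\item[(2)] the twisted Alexander module $A_\gamma$ has infinite rank for some finite-image representation $\gamma$ of $\pi_1X$;
\item[(3)] for each finitely generated subgroup $G\subset K$, there is a homomorphism $\rho$ from $K$ to a finite group with $\rho(G)\ne\rho(K)$;
\item[(4)] $K$ is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof} If (1) holds, there are uncountably many homomorphisms $K\to S_n$ for some $n$. Two distinct ones, $\rho_1$ and $\rho_2$, agree on any given finitely generated $G$. Then $\rho_1\times\rho_2$ maps $G$, but not $K$, into the diagonal of $S_n\times S_n$. So $(1)\implies(3)$. Each of (2) and (3) clearly fails when $K$ is finitely generated.

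It remains to show that (4) implies both (1) and the following condition, which gives (2).
\begin{enumerate}
\item[$(2')$] $H_1(K_0;\Q)$ is infinite-dimensional for some finite-index $\pi_0\subset\pi$.
\end{enumerate}
It is enough to prove these after replacing $\pi$ by a finite-index subgroup and $K$ by its intersection with that subgroup. We begin with two observations.

\smallskip
(A) {\it Let $f$ map $\pi_0$ to a free group, with $f(K_0)\ne1$. After shrinking $\pi_0$ to a finite-index subgroup that still contains $K_0$, there is a homomorphism $\e:\pi_0\to\{\pm1\}$ that factors through $f(\pi_0)$ and is nontrivial on $K_0$.}

Indeed, a finitely generated free group is residually a $2$-group. So $f(\pi_0)$ has a descending chain of subgroups with trivial intersection, each of index $2$ in the one before. Take the last term containing $f(K_0)$, and use its quotient by the next term.

\smallskip
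(B) {\it Let $K\subset L\subset\pi$, and let $\e:\pi_0\to\{\pm1\}$ be nontrivial on $K_0$. If $H_1(L_0;\F^\e)$ is infinite-dimensional for $\F=\Q$ and for $\F=\F_3$, then {\rm (1)} and $(2')$ hold.}

For groups $K_0\subset N\lhd G\subset L_0$, there is an exact sequence
$$H_1(N;\F^\e)\to H_1(G;\F^\e)\to H_1(G/N;H_0(N;\F^\e)).$$
Its last term vanishes, since $H_0(N;\F^\e)=0$. As $K_0$ is subnormal in $L_0$, it follows that $H_1(K_0;\F^\e)$ maps onto $H_1(L_0;\F^\e)$. It is also a direct summand of $H_1(K\cap\ker\e;\F)$, which is therefore infinite-dimensional. For $\F=\Q$ this is $(2')$. For $\F=\F_3$ it gives uncountably many subgroups of index $3$ in $K\cap\ker\e$. Each has only finitely many conjugates in $K$, so (1) holds.

\smallskip
Now assume (4), and argue by induction on the length $m$ of a subnormal chain for $K$, for all $X$ at once. The case $m=0$ is vacuous. Let $L=G_{m-1}$.

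\smallskip\noindent{\it Case 1: $\pi/L$ is not virtually cyclic.} Take $\pi_0$ and $f$ from Proposition \ref{free}, with $\pi_0$ the group of an orientable cover, and apply (A). The group $H_1(L_0;\F^\e)$ maps onto $H_1(f(L_0);\F^\e)$. The latter is nonzero because $f(L_0)$ is a nonabelian free group. For $\F=\Q$ or $\F_3$, apply Theorem \ref{gap} to $L_0\lhd\pi_0$. Since $a=0$ and $b\ne0$, we get $b=\infty$, and (B) applies. Note that this argument works for any normal subgroup $L\supset K$ whose quotient is not virtually cyclic.

\smallskip\noindent{\it Case 2: $\pi/L$ is virtually cyclic and $L$ is finitely generated.} By Theorem \ref{known}(a), the induction hypothesis applies to $K\subset L$. It gives (1), and a finite-index subgroup $N\subset L$ with $H_1(K\cap N;\Q)$ infinite-dimensional. By transfer this persists when $N$ is replaced by a subgroup of finite index, so we may assume that $N$ is characteristic in $L$. Then $\pi/N$ is virtually cyclic, and it has a finite-index subgroup that meets $L/N$ trivially. The preimage $\pi_0$ of that subgroup satisfies $K_0=K\cap N$. This gives $(2')$.

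\smallskip\noindent{\it Case 3: $\pi/L$ is virtually cyclic and $L$ is not finitely generated.} Passing to a finite cover, we may assume that $X$ is orientable and that $L$ is the kernel of an epimorphism $\pi\to\Z$. This class is dual to an oriented surface with $\pi_1$-injective components. Some component $W$ is nonseparating. It is a splitting surface with $U\subset L$, so Proposition \ref{surface} applies.

By Lemma \ref{full}, $\pi$ has two distinct axes in $T$. Its quotient by the kernel of the action is therefore not virtually cyclic. If $K$ lies in that kernel, we conclude as in Case 1.

Otherwise, Lemmas \ref{full} and \ref{axes} show that $f:\pi_0\to\pi_1(\pi_0\bs T)$ is nontrivial on $K_0$ when $\pi_0$ is small. By Proposition \ref{surface}, $f|_{L_0}$ factors through an epimorphism from $L_0$ onto a free group of infinite rank. This remains true after $\pi_0$ is shrunk as in (A). A free group of infinite rank has infinite-dimensional first homology with coefficients in $\F^\e$, and hence so does $L_0$. Now (B) completes the proof. \end{proof}

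For the infinite cyclic cover of a knot, (1) and (2) are the first two conditions in the main theorem of \cite{sw}, and (4) says that the knot is not fibered. Their equivalence in that case is the result of \cite{sw} and \cite{fv}. For deck groups that are not virtually cyclic, the finite covers can be chosen uniformly.

\begin{cor}\label{uniform} Fix $X$, and consider all regular covers $Y$ such that $K$ is not finitely generated and $\G$ is not virtually cyclic. There is an integer $n$ such that each of them has uncountably many connected covers of degree at most $n$. If $X$ is as in Theorem {\rm \ref{known}(c)}, for example a knot exterior, then a single representation $\gamma$ satisfies {\rm (2)} for all of them. \end{cor}

\begin{proof} By Theorem \ref{known}(e), some orientable finite cover of $X$ has a group $\pi_0$ that is residually a $p$-group. Proposition \ref{free} shows that $K$ is not virtually abelian. So $K_0$ has a nonabelian finite $p$-group as a quotient, and $\dim H_1(K_0;\F_p)\ge2$. By Theorem \ref{gap} this dimension is infinite. Take $n=p\,[\pi:\pi_0]$.

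For the second statement, choose $\pi_0$ inside a right-angled Artin group. Theorem \ref{known}(d) gives $\dim H_1(K_0;\Q)\ge2$, and again the dimension is infinite. Let $\gamma$ be the action on the cosets of $\pi_0$. \end{proof}

\begin{remark} Theorem \ref{main} fails in dimension $4$. The group $\langle x,y\mid xyx^{-1}=y^2\rangle$ is a $2$-knot group. Its commutator subgroup $\Z[1/2]$ is not finitely generated, but it has only countably many subgroups of finite index. \end{remark}

\section{Abelian covers and twisted polynomials}

When $\G\cong\Z^d$ with $d\ge2$, a torsion $\Z\G$-module can have infinite rank. Vanishing of $\D_\gamma$ then asks for more than condition (2) of Theorem \ref{main}. We show that it corresponds to the largest possible order of growth for the number of representations. Let $X_r=Y/r\G$, a cover of $X$ of degree $r^d$.

For $d=1$, the relation between vanishing and the number of generators of $\pi_1X_r$ appears in \cite{dfv}, and closed incompressible surfaces in cyclic covers of nonfibered knots were found by B. and M. Freedman \cite{ff}. The principle that groups of finite covers which need many generators give rise to splittings is due to M. Lackenby \cite{lack}.

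\begin{theorem}\label{abelian} Let $X$ be orientable and irreducible, with empty or toroidal boundary. Let $Y$ be a regular cover with deck group $\G\cong\Z^d$, $d\ge1$. These conditions are equivalent.
\begin{enumerate}
\item[(1)] $\displaystyle\limsup_{r\to\infty}\frac{1}{r^d}\log|\Hom(\pi_1X_r,\Sigma)|>0$ for some finite group $\Sigma$;
\item[(2)] $\D_\gamma=0$ for some finite-image representation $\gamma$;
\item[(3)] $K$ is neither finitely generated nor locally free.
\end{enumerate}
If they hold, then some $\Sigma$ satisfies $|\Hom(\pi_1X_r,\Sigma)|\ge2^{r^d}$ for all $r$. If they fail, then $\pi_1X_r$ can be generated by $O(r^{d-1})$ elements.
\end{theorem}

\begin{proof} Note that $\chi(X)=0$, and that $Y$ is irreducible and aspherical.

Assume (3). By Grushko's theorem, $K$ contains a finitely generated, freely indecomposable subgroup $G$ that is neither trivial nor infinite cyclic. Since $G$ is finitely presented, the inclusion $G\to K$ factors, up to conjugacy, through $\pi_1P$ for some compact connected $3$-dimensional submanifold $P$ of the interior of $Y$. Choose $P$ so that the sum of the squares of the genera of its boundary components is least.

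If a component of $\partial P$ were not $\pi_1$-injective in $Y$, the loop theorem would give a compressing disk whose interior misses $\partial P$. If the disk lies outside $P$, attach it as a $2$-handle. If it lies inside, cut $P$ along it; by Kurosh's theorem, $G$ is conjugate into the group of one resulting piece. Either operation contradicts minimality. If $\partial P$ consisted of spheres, they would bound balls, and then either $P$ would lie in a ball or $Y$ would be compact. So $Y$ contains a closed $\pi_1$-injective surface $W$ of positive genus. It embeds in $X_r$ for large $r$.

Suppose that $W$ is a splitting surface in $X_r$. Proposition \ref{surface} gives a finite-index $\pi_0\subset\pi_1X_r$ such that $H_1(K_0)$ is not torsion over $\Z\G_0$, where $\G_0=\pi_0/K_0$. Let $\gamma$ be the action of $\pi$ on the cosets of $\pi_0$. Then $H_1(K_0)$ is a $\Z\G_0$-submodule of $A_\gamma$. Since $\Z\G$ is a domain that is integral over $\Z\G_0$, the module $A_\gamma$ is not torsion over $\Z\G$.

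If $W$ is not a splitting surface, then it separates $X_r$, and one side $Q$ has $\pi_1Q=\pi_1W$. This side lifts to $Y$. As $H_1(W)\to H_1(Q)$ is injective, $W$ is not all of $\partial Q$. Hence $\partial Y$ has a compact component. Its translates span a free $\Z\G$-submodule of $H_2(Y)$, because $H_3(Y,\partial Y)=0$. Now $H_0(Y)$ is torsion, $H_3(Y)=0$ and $\chi(X)=0$. So $H_1(Y)$ is not torsion, and the trivial representation will do. Thus $(3)\implies(2)$.

Assume (2), with $\gamma:\pi\to S_n$. In the free $\Z\G$-complex $C_*(Y_\gamma)$, the ranks of the matrices $\partial_1$ and $\partial_2$ add up to less than the number of generators in degree $1$. Matrix ranks do not increase under specialization. So each of the $r^d$ complex characters of $\G/r\G$ occurs in $H_1(Y_\gamma/r\G;{\mathbb C})$. By Shapiro's lemma and universal coefficients,
$$\dim H^1(\pi_1X_r;\F_2^n)=\dim H^1(Y_\gamma/r\G;\F_2)\ge r^d.$$
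Distinct cocycles give distinct homomorphisms to $\Sigma=\F_2^n\rtimes S_n$. This proves (1), with the stated lower bound.

Finally, suppose that (3) fails. It suffices to generate $\pi_1X_r$ by $O(r^{d-1})$ elements, for then (1) fails too. This is clear if $K$ is finitely generated. So let $K$ be locally free, which implies $H_2(Y)=0$.

Lift a triangulation of $X$ to $Y$. Choose a finite connected subcomplex $D$ that contains a lift of every simplex and meets its translates by the standard generators of $\Z^d$. Let $P_r$ be the union of the translates of $D$ by $\{1,\ldots,r\}^d$. It is connected and maps onto $X_r$. Each simplex of $X$ has $r^d+O(r^{d-1})$ lifts in $P_r$, so $\chi(P_r)=O(r^{d-1})$.

The group $H_2(P_r;\Q)$ is a quotient of $H_3(Y,P_r;\Q)$. Orient the tetrahedra coherently. A relative $3$-cycle has equal coefficients on two tetrahedra that share a face outside $P_r$. It is therefore determined by its coefficients on the tetrahedra that lie outside $P_r$ and have a face in $P_r$. There are $O(r^{d-1})$ of these. Hence $b_2(P_r)=O(r^{d-1})$, and so $b_1(P_r)=O(r^{d-1})$.

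The image of $\pi_1P_r$ in $K$ is free, so it is generated by at most $b_1(P_r)$ elements. Identify those vertices of $P_r$ that have the same image in $X_r$. This adds $O(r^{d-1})$ free generators to the fundamental group, and every edge loop of $X_r$ lifts to the resulting complex. So $\pi_1X_r$ is generated by $O(r^{d-1})$ elements. \end{proof}

If $\partial X$ is nonempty, then a finitely generated $K$ as above is free \cite{hj}. Condition (3) then says simply that $K$ is not locally free. For the universal abelian cover of a nonsplit link, this is the last statement of the abstract.

\begin{example} The criterion of \cite{fv} does not carry over literally to several variables. Let $Z$ be the exterior of the two-bridge link of type $(26,7)$. Fox calculus on the standard presentation gives the Alexander polynomial
$$\D(x,y)=2(x+x^{-1}+y+y^{-1})-xy-x^{-1}y^{-1}-3,$$
and the linking number is $\pm3$. The link bounds a plumbing of five Hopf bands, corresponding to the negative continued fraction $26/19=[2,2,2,-2,2]$. So $Z$ fibers, and the commutator subgroup of $\pi_1Z$ is free.

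Form $X$ by gluing two copies of $Z$ along their first boundary tori, preserving the meridian and reversing the longitude. Let $\G\cong\Z^2$ be $H_1(X)$ modulo torsion. The meridians of the two copies map to $x,y$ and $x,y^{-1}$. The group of the gluing torus injects into $\G$. Hence $K$ acts on a tree with trivial edge stabilizers and free vertex stabilizers, and so $K$ is free. By Theorem \ref{abelian}, no $\D_\gamma$ vanishes.

Nevertheless, $X$ does not fiber over the circle. Consider the class $x\mapsto t^i$, $y\mapsto t^j$ with $ij\ne0$. By multiplicativity of torsion, its Alexander polynomial is $\D(t^i,t^j)\,\D(t^i,t^{-j})$ up to cyclotomic factors. The leading coefficient is even, so the class is not fibered. Since fibering is an open condition on the ray spanned by a class, no class is fibered. \end{example}

\end{document}
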